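\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oW}{\overline{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title{Short proofs of the stability of periodic waves\\
for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gallay and H\u{a}r\u{a}gu\c{s} proved two stability theorems
for the small periodic waves of the defocusing cubic Schr\"odinger
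equation: orbital stability, uniformly in the amplitude, among
solutions with the period and Floquet multiplier of the wave, and
spectral stability under bounded or localized perturbations. We give
short proofs of both. For the first, charge and momentum control two
Fourier modes of the solution and the energy controls the others. For
the second, an eigenvector of the recursion operator in a space of
dimension at most four shows that an unstable eigenvalue could only
have Floquet multiplier $\pm1$, and continuity excludes these two
values. This second argument applies to waves of any amplitude.
Neither proof uses a formula or an expansion for the wave.
\end{abstract}

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger (NLS)
equation
\begin{equation}\label{nls}
  \rmi U_t+U_{xx}-|U|^2U=0,\qquad x,t\in\R,\quad U(x,t)\in\C .
\end{equation}
After a Galilean transformation and a dilation, its periodic travelling
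waves take the form $U(x,t)=\rme^{-\rmi t}W(x)$, where
\begin{equation}\label{wave}
  W''+W-|W|^2W=0,\qquad W(x)=\rme^{\rmi px}P(2kx).
\end{equation}
Here $p\in\R$, $k>0$, and the profile $P$ belongs to
$X=H^1_{\rm per}([0,2\pi],\C)$. We allow plane waves and the zero
solution in \eqref{wave}.

The stability of small waves was established by Gallay and
H\u{a}r\u{a}gu\c{s} \cite{GH1}. Their proof of orbital stability adapts
the method of Grillakis, Shatah and Strauss \cite{GSS}. It requires an
expansion of the family of waves, the Hessian of the action along that
family, and local coordinates near each orbit. Since the orbits have
dimension $0$, $1$ or $2$, three cases must be matched to get uniform
constants. Their proof of spectral stability is perturbative, and
distinguishes three ranges of the Bloch parameter. Orbital stability
was extended to large waves in \cite{GH2}, with constants depending on
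the wave; see also \cite{GLT} for real profiles and \cite{AR} for
general nonlinearities. Spectral stability at all amplitudes is due to
Bottman, Deconinck and Nivala \cite{BDN}. They use elliptic functions to
determine the spectrum of the Lax operator, and they show that squared
Lax eigenfunctions account for the whole stability spectrum; see
\cite{UD} for an account of this method. For real profiles, Gallay and
Pelinovsky \cite{GP} gave another proof, based on the positivity of the
Hessian of a higher conserved quantity.

Our purpose is to prove the two theorems of \cite{GH1} by more direct
arguments. The first one reads as follows.

\begin{Theorem}[Orbital stability]\label{th1}
There are constants $C_0,\epsilon_0,\delta_0>0$ with the following
property. Let $W$ satisfy \eqref{wave} with
\begin{equation}\label{small}
  \|P\|_X\le\delta_0,\qquad |p-1|\le\delta_0,\qquad |k-1|\le\delta_0 .
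\end{equation}
If $\|R\|_X\le\epsilon_0$ and $U(x,t)=\rme^{\rmi(px-t)}Q(2kx,t)$ is the
solution of \eqref{nls} with $Q(\cdot,0)=P+R$, then
\begin{equation}\label{orbit}
  \inf_{\phi,\xi\in[0,2\pi]}
  \|Q(\cdot,t)-\rme^{\rmi\phi}P(\cdot-\xi)\|_X\le C_0\|R\|_X
  \qquad\text{for all }t\in\R .
\end{equation}
\end{Theorem}

\noindent{\bf Remarks}\\
{\bf 1.} This is \cite[Theorem 1]{GH1}, where the last two conditions
in \eqref{small} are written $p,k\approx1$. They hold for all
sufficiently small waves of the family studied there, along which
$p,k\to1$ as $P\to0$. The constants do not depend on the
wave.\\[1mm]
{\bf 2.} The proof rests on a coincidence of three counts. For $p=k=1$
the quadratic part of the energy vanishes on two Fourier modes. The two
symmetries adjust the phases of these modes, and the two associated
conservation laws control their moduli. Controlling a few low modes by
additional invariants is a known device, used for instance for Euler
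flows in \cite{WS} and for vortex rings in \cite{AH}. Here it gives the
uniform linear bound \eqref{orbit} thanks to Lemma~\ref{l:tail} below.

\medskip
The second theorem needs no smallness assumption, and so contains
\cite[Theorem 2]{GH1}. In this generality the result goes back to
\cite{BDN}.

\begin{Theorem}[Spectral stability]\label{th2}
Let $W$ satisfy \eqref{wave}, and let $Y$ be $L^2(\R,\C)$ or
$C_b(\R,\C)$. The linearization of \eqref{nls} at $\rme^{-\rmi t}W$,
acting in $Y$, has purely imaginary spectrum.
\end{Theorem}

We borrow two classical objects, the Zakharov--Shabat system \cite{ZS}
and the recursion operator \cite{AKNS}, and verify by hand what we need
about them. That the recursion operator commutes with the linearized
flow is known, and Yang \cite{Y} used this to identify eigenfunctions
of the linearization with squared eigenfunctions. Commuting operators
also underlie the stability criterion of \cite{HLP}. The simplification
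comes from arguing by contradiction, inside the space of Bloch
solutions for a single unstable eigenvalue. This space has finite
dimension, so it contains an eigenvector of the recursion operator, and
one eigenvector is enough. We therefore need no completeness theorem,
no computation of the Lax spectrum, and no positivity estimate.

Section~\ref{s2} sets up the Fourier notation and proves the only
property of small waves that we use. Theorem~\ref{th1} is proved in
Section~\ref{s3}, and Theorem~\ref{th2}, independently, in
Section~\ref{s4}. In Section~\ref{s5} we extend Theorem~\ref{th1} to the
focusing equation. The results taken from elsewhere are standard ones:
the Cauchy theory and conservation laws of NLS in $X$, Floquet's
theorem, and Hurwitz's theorem.

\section{Fourier modes of small periodic waves}\label{s2}

For $f=\sum_{n\in\Z} f_n\rme^{\rmi nz}\in X$ we write $\langle f\rangle$
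for the mean value and
\[
  \|f\|^2=\sum_{n\in\Z}(1+n^2)|f_n|^2,\qquad
  \Pi f=\sum_{n\ne0,-1}f_n\rme^{\rmi nz}.
\]
This norm is a constant multiple of the usual one, so it suffices to
prove Theorem~\ref{th1} with $\|\cdot\|_X=\|\cdot\|$. Recall that
$\sup|f|\le C\|f\|$ and $\|fg\|\le C\|f\|\|g\|$. In
Sections~\ref{s2}, \ref{s3} and \ref{s5} we assume \eqref{small} with
$\delta_0$ small, and $C$ denotes absolute constants.

Let $L$ be the Fourier multiplier with symbol $\ell_n=(p+2kn)^2-1$.
Equations \eqref{nls} and \eqref{wave} become
\begin{equation}\label{Qeq}
  \rmi Q_t=LQ+|Q|^2Q,\qquad LP+|P|^2P=0 .
\end{equation}
We have $|\ell_n-4n(n+1)|\le C\delta_0(1+n^2)$ for all $n$, and
$4n(n+1)\ge\frac85(1+n^2)$ for $n\neq0,-1$. Hence
\begin{equation}\label{symbol}
  |\ell_0|+|\ell_{-1}|\le C\delta_0,\qquad
  1+n^2\le\ell_n\le C(1+n^2)\quad\text{for }n\ne0,-1 .
\end{equation}
The remaining modes of the wave are bounded by the \emph{smaller} of
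its two principal modes:

\begin{Lemma}\label{l:tail}
If $\delta_0$ is small enough, then $\|\Pi P\|\le|P_j|$ for both $j=0$
and $j=-1$.
\end{Lemma}

\begin{proof}
Let $j'$ be the other index, and set $f=P_{j'}\rme^{\rmi j'z}$. Since
$|f|$ is constant, $\Pi(|f|^2f)=0$, and \eqref{Qeq} gives
$L\Pi P=\Pi(|f|^2f-|P|^2P)$. By \eqref{symbol},
\[
  \|\Pi P\|\le\big\||P|^2P-|f|^2f\big\|\le C\delta_0^2\|P-f\|
  \le C\delta_0^2\big(\sqrt2\,|P_j|+\|\Pi P\|\big).
\]
It suffices to take $C\delta_0^2\le1/3$.
\end{proof}

\section{Orbital stability}\label{s3}

\subsection{Conserved quantities}

For initial data in $X$, the evolution equation in \eqref{Qeq} has a
unique solution in $C(\R,X)$, which conserves charge, momentum and
energy (see \cite{B}). We use the following linear combinations of
these three quantities:
\[
  I_0(Q)=\sum_n(n+1)|Q_n|^2,\qquad I_{-1}(Q)=-\sum_n n|Q_n|^2,\qquad
  E(Q)=\sum_n\ell_n|Q_n|^2+\tfrac12\langle|Q|^4\rangle .
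\]
They are invariant under translations and phase rotations. For every
$v\in X$,
\begin{equation}\label{energy}
  E(P+v)-E(P)=\sum_n\ell_n|v_n|^2+\big\langle|P|^2|v|^2\big\rangle
  +\tfrac12\big\langle(|P+v|^2-|P|^2)^2\big\rangle .
\end{equation}
Indeed,
$\frac12|P+v|^4-\frac12|P|^4
=\frac12(|P+v|^2-|P|^2)^2+|P|^2\big(|v|^2+2\Re(P\bar v)\big)$,
and the terms $2\Re\langle(LP+|P|^2P)\bar v\rangle$ vanish by
\eqref{Qeq}. Thus $E$ controls $\Pi v$, up to a small multiple of the
two modes $v_0,v_{-1}$. These are in turn controlled by $I_0,I_{-1}$.

\begin{Lemma}\label{l:low}
Let $j\in\{0,-1\}$, and let $R,v\in X$ satisfy $I_j(P+v)=I_j(P+R)$ and
$(P_j+v_j)\overline{P_j}\ge0$. Then $|v_j|\le5(\|R\|+\|\Pi v\|)$.
\end{Lemma}

\begin{proof}
Set $s=\|R\|+\|\Pi v\|$. The weights in $I_j$ were chosen so that
$I_j(f)=|f_j|^2+I_j(\Pi f)$, and they are bounded in modulus by $1+n^2$.
By the Cauchy--Schwarz inequality and Lemma~\ref{l:tail},
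\[
  |I_j(\Pi P+g)-I_j(\Pi P)|\le2|P_j|\,\|g\|+\|g\|^2,\qquad g\in X.
\]
Using this with $g=\Pi R$ and $g=\Pi v$ in the equality
$I_j(P+v)=I_j(P+R)$, we get
\begin{align*}
  \big||P_j+v_j|^2-|P_j|^2\big|
  &\le2|P_j|\big(|R_j|+\|\Pi R\|+\|\Pi v\|\big)
    +|R_j|^2+\|\Pi R\|^2+\|\Pi v\|^2\\
  &\le4|P_j|s+s^2 .
\end{align*}
Since $(P_j+v_j)\overline{P_j}\ge0$, the left-hand side equals $|v_j|S$,
where $S=|P_j+v_j|+|P_j|$. Note that $S\ge|P_j|$ and $S\ge|v_j|$. If
$v_j\ne0$, multiplication by $|v_j|/S$ gives $|v_j|^2\le4s|v_j|+s^2$,
whence $|v_j|\le5s$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Let $\epsilon=\|R\|\le1$ and fix $t\in\R$. Define $v$ by
$P+v=\rme^{-\rmi\phi}Q(\cdot+\xi,t)$, so that
$P_n+v_n=\rme^{\rmi(n\xi-\phi)}Q_n(t)$. Choose first $\phi$ and then
$\xi$ in $[0,2\pi]$ so that $(P_j+v_j)\overline{P_j}\ge0$ for $j=0$ and
for $j=-1$. The left-hand side of \eqref{orbit} is at most $\|v\|$, and
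each of $I_0,I_{-1},E$ takes the same value at $P+v$ as at $P+R$.

Put $h=\|\Pi v\|$. Lemma~\ref{l:low} gives
\begin{equation}\label{first}
  \|v\|\le\sqrt2\,|v_{-1}|+|v_0|+h\le C(\epsilon+h).
\end{equation}
Next we apply \eqref{energy} and \eqref{symbol} twice: to $v$, dropping
the last two terms, which are nonnegative, and to $R$. This gives
\begin{equation}\label{second}
  h^2-C\delta_0\|v\|^2\le E(P+v)-E(P)=E(P+R)-E(P)\le C\epsilon^2 .
\end{equation}
Therefore $h^2\le C\epsilon^2+C\delta_0(\epsilon+h)^2$. For $\delta_0$
small this forces $h\le C\epsilon$, and then $\|v\|\le C\epsilon$ by
\eqref{first}. The theorem follows, with $\epsilon_0=1$. \qed

\section{Spectral stability}\label{s4}

Let $W$ be any solution of \eqref{wave}, and put $\rho=|W|^2$,
$T=\pi/k$, $\theta=pT$. Then $W$ is smooth and
$W(x+T)=\rme^{\rmi\theta}W(x)$. Setting $U=\rme^{-\rmi t}(W+u)$ in
\eqref{nls} and linearizing, we find
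\[
  \rmi u_t=-u''+(2\rho-1)u+W^2\bar u .
\]
(The operator in \cite{GH1} is conjugate to this one by the isomorphism
$Q\mapsto\rme^{\rmi px}Q(2kx)$ of $Y$.) We complexify by replacing
$\bar u$ with an independent unknown $w$. The eigenvalue problem for the
spectral parameter $\lambda=-\rmi\nu$ is then
\begin{equation}\label{eig}
\begin{aligned}
  \nu u+u''+(1-2\rho)u-W^2w&=0,\\
  -\nu w+w''+(1-2\rho)w-\oW^2u&=0 .
\end{aligned}
\end{equation}
We have to show that $\lambda$ is in the resolvent set whenever
$\nu\notin\R$.

\subsection{Bloch solutions}

For $|\mu|=1$, let $V(\nu,\mu)$ be the space of solutions of
\eqref{eig} such that
\begin{equation}\label{bloch}
  u(x+T)=\mu\rme^{\rmi\theta}u(x),\qquad
  w(x+T)=\mu\rme^{-\rmi\theta}w(x).
\end{equation}
Its dimension is at most four. In terms of $\rme^{-\rmi px}u$,
$\rme^{\rmi px}w$ and their derivatives, \eqref{eig} is a first-order
system with $T$-periodic coefficients. Its monodromy matrix $M(\nu)$ is
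an entire function of $\nu$, and $V(\nu,\mu)\ne\{0\}$ exactly when
\[
  D(\nu,\mu):=\det\big(M(\nu)-\mu\big)=0 .
\]
If $M(\nu)$ has no eigenvalue on the unit circle, then by Floquet's
theorem \cite[Chapter 3]{CL} every nonzero solution of the system grows
exponentially at one end of the line at least, and the system has a
Green's matrix bounded by $c_1\rme^{-c_2|x-y|}$ with $c_2>0$. In that
case $\lambda$ is in the resolvent set, for both choices of $Y$. So it
suffices to prove that
\begin{equation}\label{goal}
  V(\nu,\mu)=\{0\}\qquad\text{whenever $\nu\notin\R$ and $|\mu|=1$}.
\end{equation}

\begin{Lemma}\label{l:int}
If $\nu\notin\R$ and $(u,w)\in V(\nu,\mu)$ is nonzero, then
$\int_0^T(|u|^2-|w|^2)\dd x=0$ and $|\Im\nu|\le\max\rho$.
\end{Lemma}

\begin{proof}
Multiply the equations \eqref{eig} by $\bar u$ and $\bar w$
respectively, and integrate over $[0,T]$. The boundary terms cancel by
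\eqref{bloch}, and the imaginary parts give
\[
  \Im\nu\int_0^T|u|^2\dd x=\Im\int_0^TW^2w\bar u\dd x
  =\Im\nu\int_0^T|w|^2\dd x .
\]
The first claim follows, and the second is then the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{The recursion operator}

\begin{Lemma}\label{l:rec}
Let $\nu\ne0$. For $(u,w)\in V(\nu,\mu)$, define
\[
  m=\nu^{-1}\big(\oW'u-\oW u'+Ww'-W'w\big),\qquad
  \Lambda(u,w)=\big(u'-Wm,\ \oW m-w'\big).
\]
Then $m(x+T)=\mu m(x)$ and $m'=\oW u+Ww$, and the linear map $\Lambda$
sends $V(\nu,\mu)$ into itself.
\end{Lemma}

\begin{proof}
By \eqref{bloch} we have $m(x+T)=\mu m(x)$, so $\Lambda(u,w)$ satisfies
\eqref{bloch}. From \eqref{eig} and $W''=(\rho-1)W$,
\begin{align*}
  \nu m'&=(\oW''u-\oW u'')+(Ww''-W''w)\\
  &=\big((\nu-\rho)\oW u-\rho Ww\big)+\big((\nu+\rho)Ww+\rho\oW u\big)
  =\nu(\oW u+Ww).
\end{align*}
Differentiating $m'=\oW u+Ww$ and adding the definition of $\nu m$, we
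find $m''+\nu m=2(\oW'u+Ww')$.

Let $K(u,w)$ denote the left-hand side of the first equation in
\eqref{eig}. Differentiating $K(u,w)=0$ gives
\[
  K(u',-w')=2\rho'u+2WW'w+2W^2w' .
\]
On the other hand, since $W''+(1-\rho)W=0$,
\[
  K(Wm,-\oW m)=W(m''+\nu m)+2W'm'
  =2W(\oW'u+Ww')+2W'(\oW u+Ww).
\]
The two expressions agree, so $K(\Lambda(u,w))=0$. The second equation
in \eqref{eig} follows by the substitution
$(u,w,W,\nu)\mapsto(w,u,\oW,-\nu)$, which exchanges the two equations,
leaves $m$ unchanged, and turns $\Lambda(u,w)=(u_1,w_1)$ into
$-(w_1,u_1)$.
\end{proof}

\subsection{Multipliers different from $\pm1$}

\begin{Proposition}\label{p:main}
If $\nu\notin\R$, $|\mu|=1$ and $\mu\ne\pm1$, then $V(\nu,\mu)=\{0\}$.
\end{Proposition}

\begin{proof}
Otherwise $\Lambda$ has an eigenvector $(u,w)$ in the finite-dimensional
space $V(\nu,\mu)$, with eigenvalue $\kappa\in\C$, say. Thus
\begin{equation}\label{three}
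  u'=\kappa u+Wm,\qquad w'=-\kappa w+\oW m,\qquad m'=\oW u+Ww .
\end{equation}
These equations show that $2uw-m^2$ is constant. Translation by $T$
multiplies it by $\mu^2\ne1$, so $2uw=m^2$. We can therefore choose
$\psi_1(0),\psi_2(0)\in\C$ such that
\begin{equation}\label{squares}
  (u,w,m)=\big(\psi_1^2,\ \psi_2^2,\ \sqrt2\,\psi_1\psi_2\big)
\end{equation}
at $x=0$. Extend $\psi_1,\psi_2$ to $\R$ by solving the
Zakharov--Shabat system
\[
  \psi_1'=\frac\kappa2\,\psi_1+\frac{W}{\sqrt2}\,\psi_2,\qquad
  \psi_2'=-\frac\kappa2\,\psi_2+\frac{\oW}{\sqrt2}\,\psi_1 .
\]
The right-hand side of \eqref{squares} then solves \eqref{three}, so
\eqref{squares} holds on all of $\R$. As $(\psi_1,\psi_2)$ is a nonzero
solution of a linear system, $|u|+|w|=|\psi_1|^2+|\psi_2|^2$ is
everywhere positive. Moreover
\begin{equation}\label{flux}
  (|u|-|w|)'=\big(|\psi_1|^2-|\psi_2|^2\big)'=(\Re\kappa)\,(|u|+|w|).
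\end{equation}
The function $|u|-|w|$ is thus monotone. It is also periodic, by
\eqref{bloch}, and so equals a constant $d$. Lemma~\ref{l:int} gives
$d\int_0^T(|u|+|w|)\dd x=0$, that is, $d=0$.

Consequently $|\psi_1|=|\psi_2|>0$. So $m$ never vanishes, the quotient
$g=\psi_1/\psi_2$ has modulus one, and
\[
  \frac{m'}{m}
  =\frac{\oW\psi_1^2+W\psi_2^2}{\sqrt2\,\psi_1\psi_2}
  =\frac{\oW g+W\bar g}{\sqrt2}\in\R .
\]
Hence $\mu=m(T)/m(0)=\exp\int_0^T(m'/m)\dd x$ is positive. Since
$|\mu|=1$, we get $\mu=1$, a contradiction.
\end{proof}

\subsection{The multipliers $\pm1$, and proof of Theorem~\ref{th2}}

It remains to prove \eqref{goal} for $\mu=\pm1$. Take $\mu_n\to\mu$ on
the unit circle, with $\mu_n\ne\pm1$. The entire functions
$D(\cdot,\mu_n)$ converge locally uniformly to $D(\cdot,\mu)$, and by
Proposition~\ref{p:main} they have no zeros in the half-planes
$\Im\nu>0$ and $\Im\nu<0$. By Hurwitz's theorem, in each half-plane the
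limit either has no zeros or vanishes identically. The second
alternative is excluded by Lemma~\ref{l:int}, which shows that
$D(\nu,\mu)\ne0$ for $|\Im\nu|>\max\rho$. This proves \eqref{goal}, and
with it Theorem~\ref{th2}. \qed

\section{The focusing NLS equation}\label{s5}

It is observed in \cite[Section 5]{GH1} that Theorem~\ref{th1} remains
true when the sign of the cubic term is reversed in \eqref{nls} and
\eqref{wave}. Our proof covers this case with one addition.
Lemmas~\ref{l:tail} and \ref{l:low}, and hence \eqref{first}, are
unchanged. The quartic term in $E$ and the last two terms in
\eqref{energy} change sign, so we must show that those two terms are
small.

Take $\epsilon_0=\delta_0$. The conserved charge
$N=I_0+I_{-1}=\langle|Q|^2\rangle$ is at most $4\delta_0^2$. Since
$\ell_n+3\ge1+n^2$ for all $n$, and
$\langle|Q|^4\rangle\le CN\|Q\|^2$, we have for small $\delta_0$
\[
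  \tfrac12\|Q(\cdot,t)\|^2\le(E+3N)\big(Q(\cdot,t)\big)
  =(E+3N)(P+R)\le C\delta_0^2 .
\]
Thus $\|v\|\le C\delta_0$, and the last two terms in \eqref{energy} are
bounded in modulus by $C\delta_0^2\|v\|^2$. So \eqref{second} still
holds, and the proof ends as before.

Theorem~\ref{th2} has no such extension: small focusing waves have a
side-band instability \cite[Section 5]{GH1}, which we do not reprove
here. The step of Section~\ref{s4} that fails is \eqref{flux}. For the
focusing Zakharov--Shabat system the sum and the difference of
$|\psi_1|^2$ and $|\psi_2|^2$ exchange roles in that identity, and the
monotonicity is lost.

\end{document}
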